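\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Soliton dynamics beyond the Ehrenfest time for a logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the motion of solitons for the equation
$$
i\epsilon\,\partial_t\Psi=-\epsilon^2\Delta\Psi+V(x)\Psi-\Psi\log|\Psi|^2 \quad\mbox{in } \R\times\R^N,
$$
where $\epsilon>0$ is small and $N\geq1$. If $V$ is bounded and analytic in a strip, we prove that a Gausson launched from any point with any fixed velocity keeps its shape up to an error $O(\epsilon^2)$, and obeys Newton's law up to a force $O(\epsilon^2)$, for a time $c/\epsilon$. No assumption is made on the classical flow. Polynomial times are also reached for Gevrey potentials of order less than $3/2$, and for several Gaussons that do not collide. For $C^2$ potentials and arbitrary perturbations of energy $O(\epsilon^2)$ we reach the time $c\log^{3/2}(1/\epsilon)$. All these times exceed the Ehrenfest time $\log(1/\epsilon)$.
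\end{abstract}

\section{Introduction}

When the nonlinearity is focusing, the equation
$$
i\epsilon\,\partial_t\Psi=-\epsilon^2\Delta\Psi+V(x)\Psi-f(|\Psi|^2)\Psi,\quad x\in\R^N,
\eqno{(S_\epsilon)}
$$
has solitons of width $\epsilon$, and a large literature asks in what sense they behave as point particles in the potential $V$. For particles at rest this is the problem of the concentration of standing waves at critical points of $V$, see Floer and Weinstein \cite{FW}, Rabinowitz \cite{R}, and del Pino and Felmer \cite{DF}. A moving particle should obey Newton's equations
\begin{equation}\label{newton}
\dot q=2p,\qquad \dot p=-\nabla V(q).
\end{equation}

On time intervals independent of $\epsilon$, this was proved by Bronski and Jerrard \cite{BJ}, Keraani \cite{K}, and Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS}. Holmer and Zworski \cite{HZ}, for the cubic equation on the line, and Abou Salem \cite{Ab} reached the Ehrenfest time $c\log(1/\epsilon)$. Longer times are known in regimes where the available mechanical energy is small compared with the binding energy of the soliton: slow motion near the bottom of a well \cite{JFGS}, weak potentials \cite{BM}, and nonlinearities that become stronger as $\epsilon\to0$ \cite{BGM}. On a general trapped orbit of $(S_\epsilon)$ the two energies are comparable, so the conservation laws do not protect the soliton. In this situation we know of no result beyond the Ehrenfest time, for any nonlinearity.

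The logarithmic equation
$$
i\epsilon\,\partial_t\Psi=-\epsilon^2\Delta\Psi+V(x)\Psi-\Psi\log|\Psi|^2,\quad x\in\R^N,
\eqno{(P_\epsilon)}
$$
was proposed by Bia{\l}ynicki-Birula and Mycielski \cite{BBM} as a wave mechanics in which packets do not spread. Its solitons are the \emph{Gaussons}
$$
G_{q,p}(x)=(\pi\epsilon^2)^{-N/4}\exp\Big(-\frac{|x-q|^2}{2\epsilon^2}+\frac{i}{\epsilon}\,p\cdot(x-q)\Big),\qquad q,p\in\R^N.
$$
They are orbitally stable when $V=0$ \cite{Caz,Ar}, and Gaussian data remain Gaussian when $V$ is quadratic \cite{CF}. Concentrating standing waves of $(P_\epsilon)$ were constructed by Alves and de Morais Filho \cite{AM} under a global condition on $V$, and by Alves and Ji \cite{AJ} under a local one. For later progress on the stationary equation see \cite{GMS,LSZ,LWZ}.

Much less is known about moving solitons. Ardila and Squassina \cite{AS} studied the dynamics of Gaussons in a potential on time intervals independent of $\epsilon$. Alves and Ji \cite{AJ} point out that the poor regularity of the energy functional leaves this problem unsettled. Indeed the energy is not of class $C^2$, and the perturbation methods of \cite{FGJS,HZ,Ab} do not apply. We show here that a Gausson can nevertheless be followed for a much longer time than these methods give for smooth nonlinearities.

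We use one or the other of the following conditions on the real potential $V$:
\begin{itemize}
\item[\rm($V1$)] $V\in C^2(\R^N)$, and $V$, $\nabla V$ and $D^2V$ are bounded;
\item[\rm($V2$)] $V\in C^\infty(\R^N)$, and there are $K\geq1$ and $s\in[1,3/2)$ such that
$$
|\partial^\alpha V(x)|\leq K^{|\alpha|+1}(|\alpha|!)^s\quad\mbox{for all } x\in\R^N,\ \alpha\in\mathbb{N}_0^N.
$$
\end{itemize}
Condition $(V2)$ implies $(V1)$. For $s=1$ it says that $V$ is bounded and analytic in a strip, and for $s>1$ it allows compactly supported potentials. Under $(V2)$ we put
$$
\sigma=\frac{3-2s}{2s-1}\in(0,1],\qquad V_\epsilon=V+\frac{\epsilon^2}{4}\Delta V .
$$

\begin{definition}
Let $W=\{v\in H^1(\R^N,\mathbb{C}):|v|^2\log|v|^2\in L^1(\R^N)\}$, with the Banach space structure of \cite{Caz}. A solution of $(P_\epsilon)$ is a function $\Psi\in C(\R,W)\cap C^1(\R,W')$ that satisfies the equation in $W'$.
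\end{definition}

For bounded $V$, each datum in $W$ gives a unique solution, and mass and energy are conserved, see \cite{CH} and \cite[Section 9.3]{Caz2}. We measure errors in the norm
$$
\|v\|_\epsilon=\Big(\int_{\R^N}(\epsilon^2|\nabla v|^2+|v|^2)\,dx\Big)^{1/2},
$$
in which Gaussons have size of order one. Our main result is the following.

\begin{theorem}\label{T1}
Assume $(V2)$ and let $P_0>0$. There are $c,C,\epsilon_0>0$, depending only on $N,K,s,P_0$, with the following property. If $\epsilon\in(0,\epsilon_0)$, $q_0\in\R^N$ and $|p_0|\leq P_0$, then the solution of $(P_\epsilon)$ with $\Psi(0)=G_{q_0,p_0}$ satisfies
\begin{equation}\label{main}
\big\|\Psi(t)-e^{i\theta(t)}G_{q(t),p(t)}\big\|_\epsilon\leq C\epsilon^2\qquad\mbox{for all } 0\leq t\leq c\,\epsilon^{-\sigma}.
\end{equation}
Here $\theta$ is real, and $(q,p)$ is a smooth curve that starts at $(q_0,p_0)$ and satisfies on this interval
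\begin{equation}\label{law}
\dot q=2p,\qquad |\dot p+\nabla V_\epsilon(q)|\leq C\epsilon^3,\qquad \big||p|^2+V(q)-|p_0|^2-V(q_0)\big|\leq C\epsilon^2 .
\end{equation}
In particular, if $s=1$ these estimates hold for $0\leq t\leq c/\epsilon$.
\end{theorem}

The classical flow may be chaotic, so one cannot expect $(q,p)$ to stay close to the trajectory of (\ref{newton}) through $(q_0,p_0)$ after the Ehrenfest time. On a periodic orbit in dimension one it does.

\begin{corollary}\label{C1}
Assume $(V2)$ with $N=1$, and suppose that the solution $(\bar q,\bar p)$ of (\ref{newton}) that starts at $(q_0,p_0)$ is periodic and not constant. Then, for small $\epsilon$, the solution of Theorem \ref{T1} satisfies
$$
\inf_{\theta\in\R}\big\|\Psi(t)-e^{i\theta}G_{\bar q(t),\bar p(t)}\big\|_\epsilon\leq C\epsilon(\epsilon+t)\qquad\mbox{for } 0\leq t\leq c\,\epsilon^{-\sigma},
$$
where $C$ now depends also on $V$ and on the orbit.
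\end{corollary}

Several Gaussons move independently for the same length of time, as long as they stay apart.

\begin{theorem}\label{T2}
Assume $(V2)$. Let $P_0,\delta>0$ and $\lambda_1,\dots,\lambda_k\in\mathbb{C}\setminus\{0\}$. There are $c,C,\epsilon_0>0$ with the following property. Let $\epsilon\in(0,\epsilon_0)$, and let $\Psi$ be the solution with $\Psi(0)=\sum_m\lambda_mG_{q_{m,0},p_{m,0}}$, where $|p_{m,0}|\leq P_0$. Then there are real functions $\theta_m$ and curves $(q_m,p_m)$, starting at $(q_{m,0},p_{m,0})$ and satisfying (\ref{law}) on $[0,c\epsilon^{-\sigma}]$, such that
$$
\Big\|\Psi(t)-\sum_{m=1}^k\lambda_me^{i\theta_m(t)}G_{q_m(t),p_m(t)}\Big\|_\epsilon\leq C\epsilon^2
$$
on every interval $[0,t_*]\subset[0,c\epsilon^{-\sigma}]$ on which $|q_m-q_{m'}|\geq\delta$ for all $m\neq m'$.
\end{theorem}

The last result needs neither a smooth potential nor special data. For $\Psi\in W$ with $\|\Psi\|_2=1$, define the momentum and the internal energy by
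$$
P(\Psi)=\epsilon\im\int\overline\Psi\nabla\Psi,\qquad
\cD(\Psi)=\int\big(\epsilon^2|\nabla\Psi|^2-|\Psi|^2\log(\epsilon^N|\Psi|^2)\big)-|P(\Psi)|^2-e_0,
$$
where $e_0=N+\frac N2\log\pi$. By the logarithmic Sobolev inequality $\cD\geq0$, and $\cD(G_{q,p})=0$. Let $Z^t$ be the flow of (\ref{newton}).

\begin{theorem}\label{T3}
Assume $(V1)$. There are $c,C,\delta_0>0$, depending only on $N$ and $V$, with the following property. Let $\Psi$ be a solution of $(P_\epsilon)$ with $\|\Psi\|_2=1$ and $\delta:=\epsilon+\cD(\Psi(0))^{1/2}\leq\delta_0$. Put
$$
\ell=\log(1/\delta),\qquad \eta(t)=C\delta(1+t)e^{Ct/\sqrt\ell},\qquad p(t)=P(\Psi(t)).
$$
Then there are $q(t)\in\R^N$ and $\theta(t)\in\R$ such that, for $0\leq t\leq c\,\ell^{3/2}$,
$$
\big\|\Psi(t)-e^{i\theta(t)}G_{q(t),p(t)}\big\|_2\leq\eta(t)\leq\sqrt\delta ,
$$
$$
\big|(q(t),p(t))-Z^{t-t_1}(q(t_1),p(t_1))\big|\leq\eta(t)\quad\mbox{whenever } 0\leq t_1\leq t\leq t_1+1 .
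$$
\end{theorem}

We now describe the proofs. By an inequality of Cazenave and Haraux \cite{CH}, the $L^2$ distance between two solutions grows at most like $e^{2t/\epsilon}$. To reach the time $c/\epsilon$ with this estimate we need an approximate solution whose error is $e^{-C/\epsilon^2}$, far smaller than any power of $\epsilon$. Ferriere \cite{Fe1,Fe2} used this competition between a Gaussian error and an exponential loss to superpose explicit solutions of the free equation. In a general potential there are no explicit solutions, and the main work is to construct the approximate one.

We write it as $G_{q,p}\,e^\phi$. The logarithm then disappears, and the equation for $\phi$ is quadratic. We replace this equation by its projection on the Hermite polynomials of degree at most $n$, where $n$ is of order $\epsilon^{-2}$ in the analytic case. Hermite expansions truncated at an order depending on $\epsilon$ are a tool of Hagedorn and Joye \cite{HJ} for the linear equation. Here the truncated system is nonlinear, it loses derivatives, and it must be controlled for a long time, uniformly in $n$. We find weights for which Hermite series of such high degree form an algebra (Lemma \ref{algebra}), and we absorb the loss of derivatives by shrinking the weights, as in the Cauchy--Kovalevskaya theorem \cite{Ni}. In these norms the potential need not be small. We remove it by two adiabatic corrections (Lemma \ref{apriori}).

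For Theorem \ref{T3} we use the internal energy as a Lyapunov functional, as in \cite{BJ,K,AS}, together with the stability theorem of Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL}. The exponent $3/2$ comes from the fact that a mass $m$ far from the soliton costs an energy $m\log(1/m)$.

We do not know whether our time scales are optimal, nor whether polynomial times hold for the general data of Theorem \ref{T3}. Collisions are not treated. Section 2 contains the comparison estimate and the Hermite norms. In Section 3 we solve the truncated system. Section 4 proves Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1}, and Section 5 proves Theorem \ref{T3}.

\vspace{0.4cm}
\noindent\textbf{Notation:}
\begin{itemize}
\item Integrals without a domain are over $\R^N$, and $\|\cdot\|_r$ is the norm of $L^r(\R^N)$.
\item $U(y)=\pi^{-N/4}e^{-|y|^2/2}$, $U_z=U(\cdot-z)$ and $\langle y\rangle=(1+|y|^2)^{1/2}$.
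\item $d\gamma=U^2dy$, and $\|\cdot\|_\gamma$ is the norm of $L^2(\gamma)$.
\item $(\nabla\phi)^2=\sum_k(\partial_k\phi)^2$, with no complex conjugation.
\item A dot is a derivative in $t$, and a prime is a derivative in $\tau=t/\epsilon$.
\item $c$ and $C$ are positive constants independent of $\epsilon$, which may change from line to line.
\end{itemize}

\section{Preliminaries}

The change of variables $u(\tau,x)=\epsilon^{N/2}e^{iN\tau\log\epsilon}\,\Psi(\epsilon\tau,\epsilon x)$ turns $(P_\epsilon)$ into
\begin{equation}\label{eq}
i\partial_\tau u=H(u):=-\Delta u+V(\epsilon x)u-u\log|u|^2 .
\end{equation}
It turns $\|\cdot\|_\epsilon$ into the norm of $H^1(\R^N)$ and, up to a phase, $G_{q,p}$ into
$$
g_{q,p}(x)=U(y)e^{ip\cdot y},\qquad y=x-q/\epsilon .
$$
The conserved energy of (\ref{eq}) is
$$
E(u)=\int\big(|\nabla u|^2+V(\epsilon x)|u|^2-|u|^2\log|u|^2\big)\,dx .
$$

\begin{lemma}\label{compare}
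Let $u$ solve (\ref{eq}). Let $\Phi\in C^\infty([0,T]\times\R^N)$ have compact support, and put $\cR=i\partial_\tau\Phi-H(\Phi)$. Suppose that $\|\Phi\|_\infty+\|\Phi\|_2+\|H(\Phi)\|_2\leq C_*$ on $[0,T]$ and that
$$
\|u(0)-\Phi(0)\|_2+|E(u(0))-E(\Phi(0))|+\sup_{[0,T]}\|\cR\|_2\leq\eta\leq e^{-2T}.
$$
Then $\|u(\tau)-\Phi(\tau)\|_{H^1}^2\leq C\eta\, e^{2\tau}$ on $[0,T]$, where $C$ depends only on $N$, $C_*$ and $\|V\|_\infty$.
\end{lemma}

\begin{proof}
For complex numbers with $0<|a|\leq|b|$ we have the inequality of \cite{CH},
$$
\big|\im\big((a\log|a|^2-b\log|b|^2)\overline{(a-b)}\big)\big|=2\log\frac{|b|}{|a|}\,\big|\im\big(a\,\overline{(b-a)}\big)\big|\leq2|a-b|^2 .
$$
Hence $w=u-\Phi$ satisfies $\frac12\frac{d}{d\tau}\|w\|_2^2\leq2\|w\|_2^2+\|\cR\|_2\|w\|_2$, and so $\|w(\tau)\|_2\leq\eta e^{2\tau}\leq1$.

Since $\int\overline\Phi H(\Phi)$ is real,
$$
\Big|\frac{d}{d\tau}E(\Phi)\Big|=2\Big|\re\int\overline{(H(\Phi)-\Phi)}\,\partial_\tau\Phi\Big|\leq2\|H(\Phi)-\Phi\|_2\|\cR\|_2 .
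$$
Thus $|E(u)-E(\Phi)|\leq C\eta(1+\tau)$. The function $a\mapsto-|a|^2\log|a|^2$ is $C^1$ on $\mathbb{C}$, and for $a\neq0$ its Hessian is bounded below by $-6-2\log|a|^2\geq-C(1+|a|^{2/N})$. As $\Phi$ is bounded, this gives
$$
E(u)-E(\Phi)\geq\|\nabla w\|_2^2+2\re\int(H(\Phi)-\Phi)\overline w-C\int(1+|w|^{2/N})|w|^2 .
$$
By the Gagliardo--Nirenberg inequality, $\int|w|^{2+2/N}\leq C\|\nabla w\|_2\|w\|_2^{1+2/N}$. Therefore $\frac12\|\nabla w\|_2^2\leq|E(u)-E(\Phi)|+C\|w\|_2$, and the lemma follows.
\end{proof}

Let $h_\alpha$ be the Hermite polynomials defined by $\sum_\alpha h_\alpha(y)\xi^\alpha/\alpha!=e^{\xi\cdot y-|\xi|^2/4}$. They are orthogonal in $L^2(\gamma)$, with $\|h_\alpha\|_\gamma^2=2^{-|\alpha|}\alpha!$. With $\cL=-\Delta+2y\cdot\nabla$, the generating function gives
\begin{equation}\label{herm}
\cL h_\alpha=2|\alpha|h_\alpha,\qquad \partial_kh_\alpha=\alpha_kh_{\alpha-e_k},\qquad h_\alpha(y)=\int(y+i\xi)^\alpha\,d\gamma(\xi),
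\end{equation}
\begin{equation}\label{prod}
h_\alpha h_\beta=\sum_{\nu\leq\alpha,\ \nu\leq\beta}2^{-|\nu|}\,\nu!\binom\alpha\nu\binom\beta\nu h_{\alpha+\beta-2\nu}.
\end{equation}
We shall also use that each coordinate has norm at most $\sqrt j$ in $L^{2j}(\gamma)$, for $j\geq 1$. For a polynomial $f=\sum f_\alpha h_\alpha$ we write $\Pi_jf=\sum_{|\alpha|=j}f_\alpha h_\alpha$, and we define $\Pi_{\leq j}$, $\Pi_{\geq j}$ and $\Pi_{>j}$ in the same way.

Fix $R\geq32$ and $r\in[\frac23R,R]$, and put
$$
n=\lfloor R^2/128\rfloor,\qquad \omega_j=r^je^{-j^2/R^2}\quad(0\leq j\leq2n).
$$
For a complex polynomial $f$ of degree at most $2n$ and $m\in\{0,1,2\}$, let
$$
[f]_m=\sum_\alpha(1+|\alpha|)^m\,\omega_{|\alpha|}\,|f_\alpha| .
$$
The Gaussian factor in $\omega_j$ is there to pay for the terms with $\nu\neq0$ in (\ref{prod}).

\begin{lemma}\label{algebra}
Let $f,g$ be polynomials of degree at most $2n$. The following hold, with $C$ depending only on $N$.

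\noindent (i) If $\deg f+\deg g\leq2n$, then $[fg]_0\leq[f]_0[g]_0$ and $[fg]_1\leq[f]_1[g]_0+[f]_0[g]_1$.

\noindent (ii) For $m\in\{0,1\}$ and $|\alpha|\leq 2n$, we have $\sum_k[\partial_kf]_m\leq\frac2R[f]_{m+1}$ and $[y^\alpha]_m\leq(1+|\alpha|)^mR^{|\alpha|}$.

\noindent (iii) If $|y|\leq R/8$ and $|\beta|\leq2$, then
$$
|\Pi_{>n}f(y)|\leq2^{-n}[f]_0,\qquad |\partial^\beta\Pi_{\geq2}f(y)|\leq CR^{-2}\langle y\rangle^2[f]_0 .
$$

\noindent (iv) $\|\langle y\rangle\nabla\Pi_{\geq2}f\|_\gamma\leq CR^{-2}[f]_0$.
\end{lemma}

\begin{proof}
For $1\leq j\leq2n$ we have $\omega_{j-1}/\omega_j=r^{-1}e^{(2j-1)/R^2}\leq\frac{3}{2R}e^{1/32}$. Hence
\begin{equation}\label{ratio}
\omega_{j-1}\leq\frac2R\,\omega_j,\qquad \omega_j\geq(R/2)^j .
\end{equation}

\noindent $(i)$: Let $a=|\alpha|$ and $b=|\beta|$, with $a+b\leq2n$. By the multinomial formula,
$$
\sum_{|\nu|=l}\nu!\binom\alpha\nu\binom\beta\nu\leq\frac{(\alpha\cdot\beta)^l}{l!}\leq\frac{(ab)^l}{l!}.
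$$
So (\ref{prod}) and (\ref{ratio}) give
$$
[h_\alpha h_\beta]_0\leq\omega_{a+b}\sum_{l\geq0}\frac{(ab)^l}{2^l\,l!}\Big(\frac4{R^2}\Big)^l=\omega_{a+b}\,e^{2ab/R^2}=\omega_a\omega_b .
$$
Moreover $[h_\alpha h_\beta]_1\leq(1+a+b)[h_\alpha h_\beta]_0$. Both inequalities follow by summation.

\noindent $(ii)$: The first bound follows from (\ref{herm}) and (\ref{ratio}). The second follows from $(i)$, because $y_k=h_{e_k}$ and $\omega_1\leq R$.

\noindent $(iii)$: Let $j=|\alpha|\in[2,2n]$. The last formula in (\ref{herm}) and Minkowski's inequality give $|h_\alpha(y)|\leq(|y|+\sqrt j)^j$, and then $|\partial^\beta h_\alpha(y)|\leq j^2(|y|+\sqrt j)^j$. Since $|y|+\sqrt j\leq R/4$, we obtain from (\ref{ratio})
$$
\frac{|h_\alpha(y)|}{\omega_j}\leq2^{-j},\qquad \frac{|\partial^\beta h_\alpha(y)|}{\omega_j}\leq j^2\,2^{2-j}\Big(\frac{2(|y|+\sqrt j)}{R}\Big)^2\leq\frac{C\langle y\rangle^2}{R^2}.
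$$

\noindent $(iv)$: By (\ref{herm}) and (\ref{prod}), $\|\langle y\rangle\nabla h_\alpha\|_\gamma\leq Cj^2j^{j/2}$. For $2\leq j\leq2n$ we have $j^{j/2}\leq j(R/8)^{j-2}$, so this norm is at most $Cj^34^{-j}R^{-2}\omega_j$.
\end{proof}

\section{The modified problem}

In this section $(V2)$ holds and $|p_0|\leq P_0$. Since $\sum_{|\alpha|=j}1/\alpha!=N^j/j!$, there is $K_1\geq1$, depending only on $N,K,s$, such that
\begin{equation}\label{gev}
\sum_{|\alpha|=j}\frac{|\partial^{\alpha+\beta}V(x)|}{\alpha!}\leq K_1^{j+1}(j!)^{s-1}\qquad\mbox{for all } x\in\R^N,\ j\geq0,\ |\beta|\leq2 .
\end{equation}
We fix $\kappa\in(0,1/2]$ and define $R$ and $M$ by
\begin{equation}\label{R}
K_1\,\epsilon R^{2s-1}=\kappa,\qquad M=(\epsilon R)^2 .
\end{equation}
For small $\epsilon$ we have $R\geq32$, $R^2\geq c/\epsilon$ and $\epsilon R\leq\kappa$. As before $n=\lfloor R^2/128\rfloor$. We replace the potential by its Taylor polynomial
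$$
F(q,y)=\sum_{|\alpha|\leq n}\frac{\partial^\alpha V(q)}{\alpha!}(\epsilon y)^\alpha .
$$
The projections and norms of Section 2 act in the variable $y$.

\begin{lemma}\label{taylor}
For all $q\in\R^N$ and $r\in[\frac23R,R]$:

\noindent (i) $[\partial_q^\beta\Pi_{\geq2}F]_1\leq CM$ for $|\beta|\leq2$;

\noindent (ii) $|V(q+\epsilon y)-F(q,y)|\leq K_12^{-n}$ for $|y|\leq R/8$;

\noindent (iii) $\Pi_1F=\big(\epsilon\nabla V_\epsilon(q)+O(\epsilon^4)\big)\cdot y$.
\end{lemma}

\begin{proof}
$(i)$: Only the monomials of degree $j\geq2$ contribute, and $j!\leq2R^{2(j-2)}$ for $2\leq j\leq n$. By (\ref{gev}), (\ref{R}) and Lemma \ref{algebra} $(ii)$, the norm is at most
$$
\sum_{j=2}^n(1+j)K_1^{j+1}(j!)^{s-1}(\epsilon R)^j\leq CM\sum_{j\geq2}(1+j)\kappa^{j-2}.
$$

\noindent $(ii)$: By Taylor's formula, the error is at most $K_1^{n+2}((n+1)!)^{s-1}(\epsilon R)^{n+1}\leq K_1\kappa^{n+1}$.

\noindent $(iii)$: The coefficient vector of $\Pi_1F$ is $2\int yF\,d\gamma=\int\nabla_yF\,d\gamma$. The monomials of degree at most $3$ contribute $\epsilon\nabla V(q)+\frac{\epsilon^3}4\nabla\Delta V(q)$. Those of degree $j\in[4,n]$ add up to a function whose norm in $L^2(\gamma)$ is at most
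$$
K_1(K_1\epsilon)^j(j!)^{s-1}j^{j/2}\leq K_1(K_1\epsilon)^j\,j^4R^{(2s-1)(j-4)}=K_1(K_1\epsilon)^4j^4\kappa^{j-4}.
$$
The sum of these bounds is $O(\epsilon^4)$.
\end{proof}

We look for an approximate solution of (\ref{eq}) of the form
$$
\Phi_0(\tau,x)=e^{i\theta(\tau)}g_{q(\tau),p(\tau)}(x)\,e^{\phi(\tau,y)},\qquad y=x-q(\tau)/\epsilon,\qquad \phi=A+iB,
$$
with $\theta,A,B$ real and $q'=2\epsilon p$. For $\Phi_0=e^S$ we have
$$
i\partial_\tau\Phi_0-H(\Phi_0)=\Phi_0\big(i\partial_\tau S+\Delta S+(\nabla S)^2-V(\epsilon x)+2\re S\big).
$$
Here $\nabla S=ip-y+\nabla\phi$ and $\partial_\tau S=i\theta'+ip'\cdot y+\phi'-2p\cdot\nabla S$, where $\phi'$ is taken at fixed $y$. Substituting, we find
\begin{equation}\label{ansatz}
\frac{i\partial_\tau\Phi_0-H(\Phi_0)}{\Phi_0}=i\phi'-\cL\phi+2A+(\nabla\phi)^2-V(q+\epsilon y)-p'\cdot y-\theta'+|p|^2-e_0 .
\end{equation}
We take $A$ and $B$ to be polynomials of degree at most $n$, with $\Pi_{\leq1}B=0$, and we put $Q=\Pi_{\leq n}(\nabla\phi)^2$. The modified problem is the system of ordinary differential equations
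$$
\left\{
\begin{array}{l}
A'=\cL B-\im Q,\\[2pt]
B'=-\Pi_{\geq2}\big((\cL-2)A+F(q,\cdot)-\re Q\big),\\[2pt]
q'=2\epsilon p,\qquad p'\cdot y=-\Pi_1\big(F(q,\cdot)-\re Q\big),\\[2pt]
\theta'=|p|^2-e_0+\Pi_0\big(2A-F(q,\cdot)+\re Q\big),
\end{array}
\right.
\eqno{(P_\epsilon)^*}
$$
with $A=B=\theta=0$ and $(q,p)=(q_0,p_0)$ at $\tau=0$. Since $(\cL-2)\Pi_1=0$, for a solution of $(P_\epsilon)^*$ the identity (\ref{ansatz}) reduces to
\begin{equation}\label{res}
i\partial_\tau\Phi_0-H(\Phi_0)=\Phi_0\Big(\Pi_{>n}(\nabla\phi)^2+F(q,y)-V(q+\epsilon y)\Big).
\end{equation}

The next lemma is the main estimate of the paper. At time $\tau$, the norms $[\cdot]_m$ are computed with $r=Re^{-\lambda\tau}$.

\begin{lemma}\label{apriori}
There are $C_1,P_1\geq1$ such that the following holds for small $\epsilon$, with $\lambda=12C_1\epsilon^2$ and $T_1=\lambda^{-1}\log\frac32$. The solution of $(P_\epsilon)^*$ exists on $[0,T_1]$, and there it satisfies
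\begin{equation}\label{boot}
|p|\leq P_1,\qquad [\phi]_1\leq C_1M .
\end{equation}
\end{lemma}

\begin{proof}
On $[0,T_1]$ we have $r\in[\frac23R,R]$ and $\tau\leq\epsilon^{-2}$. Put $P_1^2=P_0^2+2K+2$. The operators $\cL$ and $\cL-2$ are invertible on the range of $\Pi_{\geq2}$, so we can define the adiabatic corrections
$$
A^*=-(\cL-2)^{-1}\Pi_{\geq2}F(q,\cdot),\qquad B^*=2\epsilon\,\cL^{-1}(p\cdot\nabla_q)A^* .
$$
They satisfy $(A^*)'=\cL B^*$ and
$$
(B^*)'=2\epsilon\,\cL^{-1}\Big(p'\cdot\nabla_qA^*+2\epsilon\sum_{k,l}p_kp_l\,\partial_{q_k}\partial_{q_l}A^*\Big).
$$
The inverse of $\cL-2$ divides the coefficients of degree $j\geq2$ by $2j-2\geq\frac23(1+j)$. Hence, by Lemma \ref{taylor} $(i)$, there is $C_0\geq1$ such that
\begin{equation}\label{adi}
[A^*]_2+[B^*]_2\leq C_0M,\qquad [(B^*)']_1\leq C_0\epsilon^2M,
\end{equation}
whenever $|p|\leq P_1$ and $|p'|\leq(\|\nabla V\|_\infty+1)\epsilon$. We take $C_1=4C_0$.

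The inequalities (\ref{boot}) are strict at $\tau=0$. Suppose that they hold on $[0,\tau_*]\subset[0,T_1]$. We show that they are strict on this interval. By continuity this proves the lemma, because (\ref{boot}) also excludes blow-up.

\smallskip
\noindent\emph{The momentum.} By Lemma \ref{algebra} $(i)$, $(ii)$ and $M=\epsilon^2R^2$,
\begin{equation}\label{quad}
[(\nabla\phi)^2]_0\leq\frac4{R^2}[\phi]_1^2\leq4C_1^2\epsilon^2M,\qquad
[(\nabla\phi)^2]_1\leq\frac8{R^2}[\phi]_1[\phi]_2\leq8C_1\epsilon^2[\phi]_2 .
\end{equation}
Since $\omega_1\geq R/2$ and $M/R\leq\epsilon$, the coefficients of $\Pi_1Q$ are at most $8C_1^2\epsilon^3$. Then Lemma \ref{taylor} $(iii)$ gives $|p'+\epsilon\nabla V(q)|\leq CC_1^2\epsilon^3$. For small $\epsilon$ this has two consequences. First, (\ref{adi}) applies. Second, $|p|^2+V(q)$ has derivative $O(\epsilon^3)$, so it changes by less than $1$ on $[0,\tau_*]$. As $|V|\leq K$, we get $|p|<P_1$.

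\smallskip
\noindent\emph{The shape.} The polynomials $a=A-A^*$ and $b=B-B^*$ satisfy $\Pi_{\leq1}b=0$ and
$$
a'=\cL b-\im Q,\qquad b'=-\Pi_{\geq2}\big((\cL-2)a-\re Q\big)-(B^*)' .
$$
For $j=|\alpha|\geq2$ the linear part of this system is $a_\alpha'=2jb_\alpha$, $b_\alpha'=-(2j-2)a_\alpha$. It preserves
$$
X_\alpha=\big((1-1/j)a_\alpha^2+b_\alpha^2\big)^{1/2}.
$$
For $|\alpha|\leq1$ the linear part vanishes, and we put $X_\alpha=|a_\alpha|$. In both cases $X_\alpha$ is a Lipschitz function of $\tau$, and almost everywhere
$$
X_\alpha'\leq|Q_\alpha|+|(B^*)'_\alpha|,\qquad X_\alpha\leq|a_\alpha+ib_\alpha|\leq\sqrt2X_\alpha .
$$
Let $Y_m=\sum_\alpha(1+|\alpha|)^m\omega_{|\alpha|}X_\alpha$. By (\ref{adi}),
$$
Y_1(0)\leq C_0M,\qquad [\phi]_m\leq\sqrt2\,Y_m+C_0M\quad(m=1,2).
$$
Since $\omega_j'=-\lambda j\omega_j$, the estimates (\ref{adi}) and (\ref{quad}) give
$$
Y_1'\leq-\lambda(Y_2-Y_1)+8C_1\epsilon^2\big(\sqrt2\,Y_2+C_0M\big)+C_0\epsilon^2M\leq\lambda\,(Y_1+C_0M).
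$$
In the last step we used $8\sqrt2<12$ and $8C_1+1\leq12C_1$. As $e^{\lambda\tau}\leq\frac32$, we obtain $Y_1\leq2C_0M$. Therefore $[\phi]_1\leq(2\sqrt2+1)C_0M<C_1M$.
\end{proof}

The weights are weak in low degrees, where a better bound is available.

\begin{lemma}\label{low}
On $[0,T_1]$ we have $p'=-\epsilon\nabla V_\epsilon(q)+O(\epsilon^4)$ and
\begin{equation}\label{point}
|\partial^\beta\phi(\tau,y)|\leq C\epsilon^2\langle y\rangle^2\qquad\mbox{for } |y|\leq R/8,\ |\beta|\leq2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=A_0+A_1\cdot y+\Pi_{\geq2}\phi$, with $A_0\in\R$ and $A_1\in\R^N$. By Lemma \ref{algebra} $(iv)$ and (\ref{boot}),
$$
\|\langle y\rangle\nabla\Pi_{\geq2}\phi\|_\gamma\leq CR^{-2}M=C\epsilon^2 .
$$
The coefficients of $\Pi_{\leq1}(fg)$ are $\int fg\,d\gamma$ and $2\int yfg\,d\gamma$, so they are bounded by $2\|f\|_\gamma\|\langle y\rangle g\|_\gamma$. Since $\im(\nabla\phi)^2=2\nabla A\cdot\nabla B$ and $\Pi_{\leq1}B=0$, the first equation of $(P_\epsilon)^*$ yields
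$$
|A_0'|+|A_1'|\leq C\epsilon^2\big(|A_1|+\epsilon^2\big).
$$
As $T_1\leq\epsilon^{-2}$, Gronwall's lemma gives $|A_0|+|A_1|\leq C\epsilon^2$. Now (\ref{point}) follows from Lemma \ref{algebra} $(iii)$. Also $\|\langle y\rangle\nabla\phi\|_\gamma\leq C\epsilon^2$, so the coefficients of $\Pi_1Q$ are $O(\epsilon^4)$. The formula for $p'$ follows from Lemma \ref{taylor} $(iii)$.
\end{proof}

Fix $\chi\in C_0^\infty(\R^N,[0,1])$ with $\chi(y)=1$ for $|y|\leq1/16$ and support in $\{|y|<1/8\}$. Put $\chi_R(y)=\chi(y/R)$ and $\mu=2^{-10}$.

\begin{theorem}\label{approx}
For small $\epsilon$, the function $\Phi=\chi_R(y)\Phi_0$ satisfies on $[0,T_1]$
\begin{equation}\label{final}
\|i\partial_\tau\Phi-H(\Phi)\|_2\leq Ce^{-\mu R^2},\qquad \|\Phi-e^{i\theta}g_{q,p}\|_{H^1}\leq C\epsilon^2,
\end{equation}
and $\|\Phi\|_\infty+\|\Phi\|_2+\|H(\Phi)\|_2\leq C$.
\end{theorem}

\begin{proof}
By (\ref{point}) and $\epsilon R\leq1$, the function $\phi$ and its derivatives up to order two are bounded on the support of $\chi_R$. In particular $|\Phi_0|\leq CU(y)$ there, and the bounds on $\Phi$ and $H(\Phi)$ follow. Next,
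$$
i\partial_\tau\Phi-H(\Phi)=\chi_R\big(i\partial_\tau\Phi_0-H(\Phi_0)\big)+\Phi_0\big(2\nabla\chi_R\cdot(\nabla\phi-y)+\Delta\chi_R+\chi_R\log\chi_R^2\big).
$$
By (\ref{res}), (\ref{quad}), Lemma \ref{algebra} $(iii)$ and Lemma \ref{taylor} $(ii)$, the first term is at most $C2^{-n}U(y)$ in absolute value. The second is at most $CU(y)$ and vanishes for $|y|\leq R/16$. Both have $L^2$ norm at most $Ce^{-\mu R^2}$.

Finally,
$$
\Phi-e^{i\theta}g_{q,p}=e^{i\theta}g_{q,p}\big(\chi_R(e^\phi-1)-(1-\chi_R)\big).
$$
By (\ref{point}), its $H^1$ norm is at most $C\epsilon^2+Ce^{-\mu R^2}$. This is $O(\epsilon^2)$, since $R^2\geq c/\epsilon$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Theorem \ref{T1} is the case $k=1$, $\lambda_1=1$, $\delta=1$ of Theorem \ref{T2}, so we prove the latter. Take $\kappa=\min\{1/2,\delta\}$ in (\ref{R}), and let
$$
T_2=\min\{T_1,\mu R^2/4\}.
$$
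Since $\epsilon R\leq1$ we have $T_2\geq cR^2$. By (\ref{R}), the corresponding time in $(P_\epsilon)$ is
$$
\epsilon T_2\geq c\,\epsilon R^2\geq c\,\epsilon^{1-\frac2{2s-1}}=c\,\epsilon^{-\sigma}.
$$

For each $m$, solve $(P_\epsilon)^*$ with the initial point $(q_{m,0},p_{m,0})$. This gives a curve $(q_m,p_m)$ and an approximate solution $\Phi_m$ as in Theorem \ref{approx}. In the variable $t$, Lemma \ref{low} gives the first two statements of (\ref{law}). They show that $|p_m|^2+V_\epsilon(q_m)$ has derivative $O(\epsilon^3)$. Since $t\leq c/\epsilon$ and $|V_\epsilon-V|\leq C\epsilon^2$, the third statement follows.

Suppose now that $|q_m-q_{m'}|\geq\delta$ for all $m\neq m'$ and $0\leq\tau\leq T$, where $T\leq T_2$. Put
$$
\Phi=\sum_{m=1}^k\lambda_me^{i\tau\log|\lambda_m|^2}\Phi_m .
$$
The factor in front of $\Phi_m$ multiplies $i\partial_\tau\Phi_m-H(\Phi_m)$ by the same factor. The function $\Phi_m$ is supported in the ball of radius $R/8$ centred at $q_m/\epsilon$, and these balls are disjoint because $\epsilon R\leq\delta$. Hence $\|i\partial_\tau\Phi-H(\Phi)\|_2\leq Ce^{-\mu R^2}$ on $[0,T]$, and $\|\Phi\|_\infty+\|\Phi\|_2+\|H(\Phi)\|_2\leq C$.

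Let $u$ be the solution of (\ref{eq}) that corresponds to $\Psi$. The difference $u(0)-\Phi(0)$ is a sum of Gaussian tails, and its norms in $H^1$ and in $L^1$ are at most $Ce^{-\mu R^2}$. Since $a\mapsto|a|^2\log|a|^2$ is Lipschitz on bounded sets, we also have $|E(u(0))-E(\Phi(0))|\leq Ce^{-\mu R^2}$. Thus Lemma \ref{compare} applies with $\eta=Ce^{-\mu R^2}$, which is at most $e^{-2T}$ for small $\epsilon$. It gives
$$
\|u(\tau)-\Phi(\tau)\|_{H^1}^2\leq Ce^{-\mu R^2+2\tau}\leq Ce^{-\mu R^2/2}\leq C\epsilon^4\qquad(0\leq\tau\leq T).
$$
Together with the second estimate in (\ref{final}), this proves Theorem \ref{T2} after returning to the original variables. \hfill$\square$

\begin{proof}[Proof of Corollary \ref{C1}]
Near the periodic orbit there are smooth coordinates $(h,\vartheta)$, where $h=p^2+V(q)$ and $\vartheta$ is an angle, in which (\ref{newton}) becomes $\dot h=0$, $\dot\vartheta=\Omega(h)$. Along the curve of Theorem \ref{T1}, (\ref{law}) gives $|h-h(0)|\leq C\epsilon^2\min\{t,1\}$. So this curve stays in the coordinate neighbourhood, and $|\dot\vartheta-\Omega(h(0))|\leq C\epsilon^2$. Therefore $|q-\bar q|+|p-\bar p|\leq C\epsilon^2t$. For bounded $p$ and $\bar p$ we have
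$$
\|G_{q,p}-G_{\bar q,\bar p}\|_\epsilon\leq C\big(|q-\bar q|/\epsilon+|p-\bar p|\big),
$$
and the claim follows from (\ref{main}).
\end{proof}

\section{Proof of Theorem \ref{T3}}

For $v\in W$, the deficit in the logarithmic Sobolev inequality is
$$
d(v)=\int|\nabla v|^2-\int|v|^2\log\frac{|v|^2}{\|v\|_2^2}-e_0\|v\|_2^2,\qquad d(0)=0 .
$$
Let $\mathcal M=\{\lambda U_z:\lambda\in\R,\ z\in\R^N\}$. By \cite[Corollary 1.2]{DEFFL}, there is $\nu>0$ such that
\begin{equation}\label{stab}
d(v)\geq\nu\,\operatorname{dist}_{L^2}(v,\mathcal M)^2\qquad\mbox{for all real } v\in W .
\end{equation}
The result is stated there for the Gaussian measure. One obtains (\ref{stab}) by writing $v=fU$ and rescaling, first for $v\in C_0^\infty$ and then by density. We need a complex version.

\begin{lemma}\label{complex}
There are $d_0,C>0$ such that, if $v\in W$, $\|v\|_2=1$ and $d(v)\leq d_0$, then $\|v-e^{i\theta}U_z\|_2^2\leq Cd(v)$ for some $\theta\in\R$ and $z\in\R^N$.
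\end{lemma}

\begin{proof}
Since $d(|v|)\leq d(v)$, there is $z_1$ with $\||v|-U_{z_1}\|_2^2\leq Cd(v)$. After multiplying $v$ by a phase, we may write $v=a+ib$ with $a,b$ real and $\int bU_{z_1}=0$. For $w\in\{a,b\}$ put
$$
\mathcal Q(w)=\int\big(|\nabla w|^2-w^2\log|v|^2-e_0w^2\big),
$$
so that $d(v)=\mathcal Q(a)+\mathcal Q(b)$. If $w\neq0$ and $\hat w=w/\|w\|_2$, the inequality $\log t\geq2(1-t^{-1/2})$ gives
$$
\mathcal Q(w)=\|w\|_2^2\Big(d(\hat w)+\int\hat w^2\log\frac{\hat w^2}{|v|^2}\Big)\geq\|w\|_2^2\Big(\nu\operatorname{dist}_{L^2}(\hat w,\mathcal M)^2+\big\||\hat w|-|v|\big\|_2^2\Big).
$$
Suppose that the last bracket were small for $w=b$. Then $\hat b$ would be close to some $\lambda U_{z_2}$, and $|\hat b|$ would be close to $U_{z_1}$ if $d_0$ is small. So $|\lambda|U_{z_2}$ would be close to $U_{z_1}$, and $\hat b$ would be close to $\pm U_{z_1}$. This is impossible, since $\hat b$ is orthogonal to $U_{z_1}$. Hence $\|b\|_2^2\leq C\mathcal Q(b)\leq Cd(v)$. Also $\nu\operatorname{dist}_{L^2}(a,\mathcal M)^2\leq\mathcal Q(a)\leq d(v)$. Thus $v$ is within $Cd(v)^{1/2}$ of some $\lambda U_z$, and $||\lambda|-1|\leq Cd(v)^{1/2}$ because $\|v\|_2=1$.
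\end{proof}

Let $u$ be the solution of (\ref{eq}) that corresponds to $\Psi$, and write $\rho=|u|^2$ and $j=\im(\overline u\nabla u)$. Then $p=\int j$, and $\cD=\cD(\Psi(t))$ satisfies
\begin{equation}\label{split}
\cD=d(e^{-ip\cdot x}u)=d(|u|)+\int_{\{\rho>0\}}\frac{|j-p\rho|^2}{\rho},\qquad E(u)=\cD+e_0+|p|^2+\int V(\epsilon x)\rho .
\end{equation}

\begin{lemma}\label{ehrenfest}
Let $\zeta(t,X)$ be a $C^1$ function that is bounded together with its first derivatives, and evaluate it at $X=\epsilon x$. Then
$$
\frac{d}{dt}\int\zeta\rho=\int\big(\rho\,\partial_t\zeta+2j\cdot\nabla_X\zeta\big),\qquad
\dot p=-\int\nabla V(\epsilon x)\rho,\qquad
\dot\cD=-2\int\nabla V(\epsilon x)\cdot(j-p\rho).
$$
\end{lemma}

\begin{proof}
The first identity follows by testing (\ref{eq}) with $i\zeta u\in W$. For the second, let $u_h=u(\cdot+he_k)$. By (\ref{eq}),
$$
\frac{d}{d\tau}\,\frac1h\im\int\overline u\,u_h=\frac1h\int\Big(V(\epsilon x)-V(\epsilon x+\epsilon he_k)+\log\frac{|u_h|^2}{|u|^2}\Big)\re(\overline u\,u_h).
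$$
For complex $a,b$ we have
$$
\Big|\re(\overline ab)\log\frac{|b|^2}{|a|^2}-\big(|b|^2-|a|^2\big)\Big|\leq C|a-b|^2 .
$$
Indeed, by symmetry and homogeneity we may take $a=1$ and $|b|\leq1$, and then the left side is bounded and vanishes to second order at $b=1$. So the logarithmic term contributes $O(\|u_h-u\|_2^2/h)=O(h)$, locally uniformly in time. We integrate in time and let $h\to0$ to get the second identity. The third follows from the first two, from (\ref{split}) and from the conservation of energy.
\end{proof}

As long as $\cD\leq\delta\leq\delta_0$, with $\delta_0$ small, Lemma \ref{complex} and (\ref{split}) give $\theta(t)$ and $q(t)=\epsilon z(t)$ such that
\begin{equation}\label{near}
\big\||u|-U_z\big\|_2^2\leq\big\|u-e^{i\theta}g_{q,p}\big\|_2^2\leq C\cD .
\end{equation}
The following lemma is where the logarithm improves on the usual Gronwall estimate.

\begin{lemma}\label{far}
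If $\cD\leq\delta$, then
$$
\Sigma^2:=\int\min\{|\epsilon x-q|^2,1\}\,\rho\;\leq\; C\epsilon^2+\frac{C\cD}{\ell}.
$$
\end{lemma}

\begin{proof}
Let $L=\epsilon^{-1/2}$. By (\ref{near}),
$$
\int_{|x-z|\leq2L}\epsilon^2|x-z|^2\rho\leq C\epsilon^2+C\epsilon\cD,\qquad \int_{|x-z|>L}\rho\leq C(\cD+\epsilon^2).
$$
Since $\epsilon\leq\delta\leq1/\ell$, the first integral obeys the required bound.

Choose smooth $\chi_1,\chi_2\geq0$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\leq C$, such that $\chi_2=0$ for $|x-z|\leq L$ and $\chi_2=1$ for $|x-z|\geq2L$. Put $m_i=\int\chi_i^2\rho$. The functions $\sum_i|\nabla\chi_i|^2$ and $\sum_i\chi_i^2\log\chi_i^2$ are bounded and vanish for $|x-z|\leq L$. Hence
$$
\cD\geq d(|u|)\geq\sum_{i=1}^2\Big(d(\chi_i|u|)+m_i\log\frac1{m_i}\Big)-C\int_{|x-z|>L}\rho .
$$
All the terms of the sum are nonnegative, so $m_2\log(1/m_2)\leq C(\cD+\epsilon^2)$. Moreover $m_2\leq C\delta$, so $\log(1/m_2)\geq\ell/2$ if $\delta_0$ is small. Therefore the mass in $\{|x-z|>2L\}$ is at most $m_2\leq C(\cD+\epsilon^2)/\ell$.
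\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $\int(j-p\rho)=0$, we may replace $\nabla V(\epsilon x)$ by $\nabla V(\epsilon x)-\nabla V(q)$ in the formula for $\dot\cD$. By $(V1)$, (\ref{split}) and the Cauchy--Schwarz inequality, $|\dot\cD|\leq C\Sigma\sqrt\cD$. Let $D=(\cD+\epsilon^2)^{1/2}$, so that $D(0)\leq\delta$. As long as $\cD\leq\delta$, Lemma \ref{far} gives $\dot D\leq C\epsilon+CD/\sqrt\ell$, and therefore
\begin{equation}\label{gron}
D(t)\leq\bar\eta(t):=C\delta(1+t)e^{Ct/\sqrt\ell}.
\end{equation}
For $t\leq c\ell^{3/2}$ with $c$ small, we have $\bar\eta(t)\leq C\delta^{3/4}(1+\ell^{3/2})$. If $\delta_0$ is small, this is less than any prescribed multiple of $\sqrt\delta$. By continuity, $\cD\leq\delta$ and (\ref{gron}) hold on the whole interval $[0,c\ell^{3/2}]$. Together with (\ref{near}), this gives the first estimate of the theorem.

For the second, fix $t_1$ and let $t\in[t_1,t_1+1]$. Put
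$$
\tilde q(t)=q(t_1)+2\int_{t_1}^tp,\qquad \zeta(X)=\frac{X}{\langle X\rangle},\qquad I(t)=\int\zeta(\epsilon x-\tilde q(t))\,\rho .
$$
By Lemma \ref{ehrenfest} and (\ref{split}), $|\dot I|\leq C\int|j-p\rho|\leq C\sqrt\cD$. By Lemma \ref{far},
$$
|I(t)-\zeta(q(t)-\tilde q(t))|\leq C\Sigma\leq CD(t).
$$
Since $\tilde q(t_1)=q(t_1)$, we get $|\zeta(q(t)-\tilde q(t))|\leq C\bar\eta(t)\leq1/2$, and hence $|q(t)-\tilde q(t)|\leq C\bar\eta(t)$. Finally,
$$
|\dot p+\nabla V(\tilde q)|\leq C\Sigma+C|q-\tilde q|\leq C\bar\eta(t).
$$
So $(\tilde q,p)$ solves (\ref{newton}) up to an error $C\bar\eta$, and it starts at $(q(t_1),p(t_1))$. Gronwall's lemma on $[t_1,t]$ completes the proof, with $\eta$ a constant multiple of $\bar\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} W. K. Abou Salem, Solitary wave dynamics in time-dependent potentials, J. Math. Phys. 49 (2008), 032101.

\bibitem{AM} C. O. Alves and D. C. de Morais Filho, Existence and concentration of positive solutions for a Schr\"odinger logarithmic equation, Z. Angew. Math. Phys. 69 (2018), Paper No. 144.

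\bibitem{AJ} C. O. Alves and C. Ji, Existence and concentration of positive solutions for a logarithmic Schr\"odinger equation via penalization method, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 21.

\bibitem{Ar} A. H. Ardila, Orbital stability of Gausson solutions to logarithmic Schr\"odinger equations, Electron. J. Differential Equations (2016), Paper No. 335.

\bibitem{AS} A. H. Ardila and M. Squassina, Gausson dynamics for logarithmic Schr\"odinger equations, Asymptot. Anal. 107 (2018), 203--226.

\bibitem{BM} D. Bambusi and A. Maspero, Freezing of energy of a soliton in an external potential, Comm. Math. Phys. 344 (2016), 155--191.

\bibitem{BGM} V. Benci, M. Ghimenti and A. M. Micheletti, The nonlinear Schroedinger equation: solitons dynamics, J. Differential Equations 249 (2010), 3312--3341.

\bibitem{BBM} I. Bia{\l}ynicki-Birula and J. Mycielski, Nonlinear wave mechanics, Ann. Physics 100 (1976), 62--93.

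\bibitem{BJ} J. C. Bronski and R. L. Jerrard, Soliton dynamics in a potential, Math. Res. Lett. 7 (2000), 329--342.

\bibitem{CF} R. Carles and G. Ferriere, Logarithmic Schr\"odinger equation with quadratic potential, Nonlinearity 34 (2021), 8283--8310.

\bibitem{Caz} T. Cazenave, Stable solutions of the logarithmic Schr\"odinger equation, Nonlinear Anal. 7 (1983), 1127--1140.

\bibitem{Caz2} T. Cazenave, Semilinear Schr\"odinger Equations, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CH} T. Cazenave and A. Haraux, \'Equations d'\'evolution avec non lin\'earit\'e logarithmique, Ann. Fac. Sci. Toulouse Math. 2 (1980), 21--51.

\bibitem{DF} M. del Pino and P. Felmer, Local mountain passes for semilinear elliptic problems in unbounded domains, Calc. Var. Partial Differential Equations 4 (1996), 121--137.

\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, Camb. J. Math. 13 (2025); arXiv:2209.08651.

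\bibitem{Fe1} G. Ferriere, The focusing logarithmic Schr\"odinger equation: analysis of breathers and nonlinear superposition, Discrete Contin. Dyn. Syst. 40 (2020), 6247--6274.

\bibitem{Fe2} G. Ferriere, Existence of multi-solitons for the focusing logarithmic non-linear Schr\"odinger equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 841--875.

\bibitem{FW} A. Floer and A. Weinstein, Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential, J. Funct. Anal. 69 (1986), 397--408.

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Solitary wave dynamics in an external potential, Comm. Math. Phys. 250 (2004), 613--642.

\bibitem{GMS} M. Gallo, S. Mosconi and M. Squassina, Power law convergence and concavity for the logarithmic Schr\"odinger equation, arXiv:2411.01614.

\bibitem{HJ} G. A. Hagedorn and A. Joye, Exponentially accurate semiclassical dynamics: propagation, localization, Ehrenfest times, scattering, and more general states, Ann. Henri Poincar\'e 1 (2000), 837--883.

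\bibitem{HZ} J. Holmer and M. Zworski, Soliton interaction with slowly varying potentials, Int. Math. Res. Not. IMRN (2008), Art. ID rnn026.

\bibitem{JFGS} B. L. G. Jonsson, J. Fr\"ohlich, S. Gustafson and I. M. Sigal, Long time motion of NLS solitary waves in a confining potential, Ann. Henri Poincar\'e 7 (2006), 621--660.

\bibitem{K} S. Keraani, Semiclassical limit for nonlinear Schr\"odinger equation with potential. II, Asymptot. Anal. 47 (2006), 171--186.

\bibitem{LSZ} T. Liu, X. Sun and W. Zou, Uniqueness of bound states to the logarithmic Schr\"odinger equation, arXiv:2606.19077.

\bibitem{LWZ} T. Liu, J. Wei and W. Zou, Infinitely many positive solutions to nonlinear scalar field equation with nonsmooth nonlinearity, arXiv:2512.23207.

\bibitem{Ni} L. Nirenberg, An abstract form of the nonlinear Cauchy--Kowalewski theorem, J. Differential Geom. 6 (1972), 561--576.

\bibitem{R} P. H. Rabinowitz, On a class of nonlinear Schr\"odinger equations, Z. Angew. Math. Phys. 43 (1992), 270--291.

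\end{thebibliography}

\end{document}
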